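\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bE}{\mathbb E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Sharp Calder\'on estimates]{Sharp Calder\'on estimates for Haar martingale transforms and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\epsilon$ be the dyadic martingale transform on $[0,1]$ with multipliers $\epsilon_n\in\{-1,0,1\}$, let $S$ be the Calder\'on operator, and let $\mu$ denote the decreasing rearrangement. We prove that, unless $\epsilon$ is eventually constant, every $x\in L_1$ admits a function $f$ with $\mu(f)=\mu(x)$ and
$$\tfrac14S\mu(x)\le\mu(T_\epsilon f)\quad\text{on }(0,1).$$
The constant $\frac14$ is best possible for every such $\epsilon$. In the opposite direction, $\mu(T_\epsilon x)\le2S\mu(x)$, with $1$ in place of $2$ for nonnegative multipliers, and these constants are also best possible. As applications, we compare the norms of $T_\epsilon$ and $S$ between symmetric spaces and treat arbitrary bounded real multipliers.
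\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Paley \cite{Paley}, the Haar system is an unconditional basis of $L_p=L_p[0,1]$ for $1<p<\infty$. Burkholder extended this theorem to martingale transforms and found the best constants in the strong and weak type inequalities \cite{B66,B79,B84}; for multipliers in $[0,1]$, see Choi \cite{Choi}. Up to constants, these estimates follow from one inequality between rearrangements. This paper concerns the best constants in that inequality and in its converse.

Let $(\cF_n)_{n\ge0}$ be the dyadic filtration on $[0,1]$, let $\bE_n$ be the corresponding conditional expectations, and put $\bE_{-1}=0$. For a bounded real sequence $\epsilon$ and $x\in L_1$, set
$$
T_\epsilon x=\sum_{n\ge0}\epsilon_n(\bE_nx-\bE_{n-1}x),\qquad
(Sx)(t)=\frac1t\int_0^tx(s)\,ds+\int_t^1x(s)\frac{ds}s .
$$
If $|\epsilon_n|\le1$, then Calder\'on's interpolation argument \cite{Cal} gives
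\begin{equation}\label{cald}
\mu(T_\epsilon x)\le C_{\rm abs}S\mu(x).
\end{equation}
Astashkin, Huang, Pliev, Sukochev and Zanin \cite[Theorem 1]{AHPSZ}, building on \cite{LSU}, obtained a converse for the sequence $(1,0,1,0,\dots)$. Writing $T$ for this transform and $\sigma_s$ for dilation by $s$, they showed that for each $x\in L_1$ there is $f$ with
\begin{equation}\label{old}
|f|\le3\sigma_4\mu(x),\qquad \sigma_{1/8}S\mu(x)\le12\mu(Tf).
\end{equation}
Here $f$ may have a larger distribution than $x$, and nothing is asserted about $\mu(t;Tf)$ for $t>1/8$. For the Hilbert transform, by contrast, the converse holds with an equimeasurable function and without dilations \cite[Proposition 3.4.10]{BSh}; see \cite{STZ} for a recent multiparameter version. This suggests the following question.
\begin{quote}
\emph{Which transforms admit a converse to \eqref{cald} with $\mu(f)=\mu(x)$, and what are the best constants?}
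\end{quote}
Our main result settles it for the whole class of multipliers considered in \cite{AHPSZ}.

\begin{theorem}\label{main}
Let $\epsilon_n\in\{-1,0,1\}$, $n\ge0$, and suppose that $\epsilon$ is not eventually constant. For every $x\in L_1$ there exists $f\in L_1$ such that
$$
\mu(f)=\mu(x)\quad\text{and}\quad \mu(t;T_\epsilon f)\ge\tfrac14(S\mu(x))(t),\quad 0<t<1.
$$
For no such $\epsilon$ can $\frac14$ be replaced by a larger number. If $\epsilon$ is eventually constant, the assertion fails with every positive constant.
\end{theorem}

We also find the best constant in \eqref{cald}. In the next theorem, $\epsilon_n$ may be any $\cF_{n-1}$-measurable function ($\epsilon_0$ is a constant), so all Haar multipliers are covered.

\begin{theorem}\label{upper}
If $|\epsilon_n|\le1$ for all $n$, then
$$\mu(|x|+|T_\epsilon x|)\le2S\mu(x),\quad x\in L_1.$$
In particular, $\mu(T_\epsilon x)\le2S\mu(x)$. If $0\le\epsilon_n\le1$ for all $n$, then $\mu(T_\epsilon x)\le S\mu(x)$. The constants in the last two inequalities are best possible.
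\end{theorem}

Thus, for the operator $T$ in \eqref{old}, the function $f$ of Theorem \ref{main} satisfies
$$\tfrac14S\mu(x)\le\mu(Tf)\le S\mu(x),$$
and neither constant can be improved. Since $t(S\mu(x))(t)\le\|x\|_1$, Theorem \ref{upper} contains the dyadic case of Burkholder's weak type inequality with its sharp constant $2$. The closest sharp distributional results known to us are the weak $\Phi$-inequalities of Os\c{e}kowski \cite{OsPhi} and the estimates of Stolyarov, Vasyunin and Zatitskii \cite{SVZ} for transforms of bounded functions and indicators.

The proof of Theorem \ref{main} uses martingales that move alternately in two directions, a device due to Burkholder \cite{B84}. Their realization on the dyadic filtration is in the spirit of Maurey \cite{Maurey}. The point of our construction is to produce an arbitrary prescribed distribution with no loss at any level. Theorem \ref{upper} is proved by Burkholder's method of special functions, combined with integration over a family of simple ones (see \cite{Os}).

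In Section \ref{appl} we apply these theorems to symmetric spaces. We also show there that a bounded real sequence admits a converse to \eqref{cald} on $(0,\frac12)$ if and only if it diverges.

\section{Preliminaries}

\subsection{Decreasing rearrangement}
All functions are real-valued, $m$ is Lebesgue measure, and
$$\mu(t;x)=\inf\{\lambda\ge0:\ m\{|x|>\lambda\}\le t\}.$$
We use two standard facts \cite{B66}. The series defining $T_\epsilon x$ converges almost everywhere. The operator $T_\epsilon$ is of weak type $(1,1)$, and so it takes convergence in $L_1$ to convergence in measure.

\subsection{Calder\'on operator}\label{norm}
In proving lower estimates we may assume that $x=\mu(x)$ and $\|x\|_1=1$. Extend $x$ by zero to $(0,\infty)$ and put
$$
P(t)=\int_0^tx(s)\,ds,\qquad \Phi(t)=\frac14\int_0^\infty x(s)\min\Big\{\frac1t,\frac1s\Big\}\,ds,\quad t>0 .
$$
Then $\Phi=\frac14Sx$ on $(0,1)$, and
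$$
\Phi(1)=\frac14,\qquad\Phi(t)\le\frac1{4t},\qquad\Phi'(t)=-\frac{P(t)}{4t^2}.
$$
Since $P$ is concave, $P(t)/t^2$ decreases. Hence $\Phi$ is a convex decreasing bijection of $(0,\infty)$. Its inverse $d$ is convex, and $d(\lambda)\le1/(4\lambda)$. To prove that $\mu(g)\ge\Phi$ on $(0,t_*)$, it suffices to check that
\begin{equation}\label{crit}
m\{|g|\ge\lambda\}\ge\min\{t_*,d(\lambda)\},\quad\lambda>0.
\end{equation}

\subsection{Cells, moves and rounds}\label{moves}
A \emph{cell} is a set which, up to a null set, is a countable disjoint union of dyadic intervals. Call a number $c$ \emph{recurrent} if $\epsilon_k=c$ for infinitely many $k$.

\begin{lem}\label{movelem}
Let $c$ be recurrent and let $\Omega$ be a cell of positive measure. There is a uniformly distributed function $\omega:\Omega\to(0,1)$ such that:
\begin{enumerate}
\item $\{\omega\in J\}$ is a cell for every interval $J$;
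\item if $\varphi\in L_\infty$ has mean zero and $g=\varphi(\omega)\chi_\Omega$, then $T_\epsilon g=cg$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to treat a dyadic interval $\Omega$, say of length $2^{-n}$. Choose $n<k_1<k_2<\cdots$ with $\epsilon_{k_j}=c$, and put
$$\omega=\sum_{j\ge1}2^{-j-1}(1-r_{k_j}),$$
where $r_k$ is the Rademacher function constant on dyadic intervals of length $2^{-k}$. The preimage of a dyadic interval is a finite union of dyadic intervals, up to a null set, which gives (1). By independence, $\bE_kg-\bE_{k-1}g=0$ unless $k$ is one of the $k_j$, which gives (2).
\end{proof}

We shall build pairs $(X,Y)$ with $Y=T_\epsilon X$, starting from $(0,0)$. A \emph{$c$-move} is made on a cell where $X$ and $Y$ are constant, and adds to the pair $(g,cg)$, with $g$ as in Lemma \ref{movelem}. It can cut the cell in any proportions and give $X$ any bounded distribution with the same mean. The \emph{mass} of a set is its measure multiplied by a convenient constant, fixed in each construction.

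Some sets will be declared \emph{finished} and never changed again. Each point of such a set carries a \emph{label} $s\in(0,1)$, and $|X|=x(s)$ there. A \emph{zero cell} is a cell on which $X=0$ and $Y$ is constant.

A \emph{round} is a procedure that splits a zero cell into countably many new zero cells and a finished set whose label is uniform on $(0,1)$. We require the finished set to occupy at least $1/8$ of the original cell. Apply a round to $(0,1)$, then to every new zero cell, and so on. Almost every point is eventually finished, and the resulting label is uniform on $(0,1)$. After each generation of rounds, $X$ vanishes off the finished sets. Consequently, $X$ converges in $L_1$ to a function $f$ with $\mu(f)=x$, and $T_\epsilon f$ is the final value of $Y$.

\section{Proof of Theorem \ref{main}}

We keep the normalization of Subsection \ref{norm}.

\subsection{Pointwise lower estimate along a branch}
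Fix $0<\beta\le1$ and $\eta>0$. Choose $\beta=t_0>t_1>\cdots\to0$ so that
$$\ell_n:=t_n-t_{n+1}\le\eta t_{n+1}^3$$
and the oscillation of $x$ on each $(t_{n+1},t_n)$ is at most $\eta$. This is possible because $x$ is monotone and bounded away from the origin. Put
$$
P_n=P(t_n),\qquad
\delta_n=P_n\Big(\frac1{t_n+t_{n+1}}-\frac1{2t_n}\Big),\qquad
D_n=\frac{P_n}{2t_n}-\sum_{j<n}\delta_j .
$$
The following proposition is the main step.

\begin{proposition}\label{branch}
Let $a,b$ be recurrent and let $0\le\theta\le\frac12$. Suppose that $(X,Y)=(X_0,Y_0)$ on a cell $\Omega$, where $0<X_0\le(1-\theta)P(\beta)/(2\beta)$. Give $\Omega$ the mass $P(\beta)/X_0$. Then $\Omega$ can be split into zero cells and a finished set of mass $\beta$, with label uniform on $(0,\beta)$, on which $X=x(s)$ and
\begin{equation}\label{Y}
Y=Y_0+b(U-X_0)+a(x(s)-U).
\end{equation}
Here $U\ge X_0$ and
\begin{equation}\label{U}
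U\ge\theta x(s)+(1-\theta)\Big(\frac{P(\beta)}{2\beta}+\Phi(s)-\Phi(\beta)\Big)-\eta .
\end{equation}
If $a=\theta=0$, $b=1$ and $X_0=P(\beta)/(2\beta)$, then the $n$-th zero cell, $n\ge0$, has mass $\ell_n$, and $Y=Y_0-D_n$ on it.
\end{proposition}

When $X_0<0$, we apply the proposition to $(-X,-Y)$. We begin with a discretization estimate.

\begin{lem}\label{disc}
For $s\in(t_{n+1},t_n)$ we have
$$
\sum_{j\le n}\delta_j\ge\Phi(s)-\Phi(\beta)-\eta,\qquad
\sum_{j<n}\delta_j\le\frac1{4t_n}-\frac1{4\beta}.
$$
\end{lem}

\begin{proof}
The formula for $\Phi'$ gives $\Phi(t_{j+1})-\Phi(t_j)\le P_j\ell_j/(4t_jt_{j+1})$. Moreover,
$$
0\le\frac{P_j\ell_j}{4t_jt_{j+1}}-\delta_j
=\frac{P_j\ell_j^2}{4t_jt_{j+1}(t_j+t_{j+1})}\le\eta\ell_j .
$$
Sum these inequalities, using $P_j\le1$ and $\sum_j\ell_j\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{branch}]
Let $\xi_n$ be the mean of $x$ on $(t_{n+1},t_n)$, and set
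$$
\kappa_n=\frac{1-\theta}{t_n+t_{n+1}}+\theta\frac{\xi_n}{P_n},\qquad
R_0=\frac{P_0}{X_0},\qquad R_{n+1}=\frac1{\kappa_n}-\ell_n .
$$
Both $1/(t_n+t_{n+1})$ and $\xi_n/P_n$ lie in $[0,1/\ell_n)$. On this interval the function $\kappa\mapsto\kappa/(1-\ell_n\kappa)$ is convex, and its values at these two points are $1/(2t_{n+1})$ and $\xi_n/P_{n+1}$. Hence
$$
0<\frac1{R_{n+1}}\le\frac{1-\theta}{2t_{n+1}}+\theta\frac{\xi_n}{P_{n+1}}.
$$
It follows that
\begin{equation}\label{gain}
P_n\Big(\kappa_n-\frac1{R_n}\Big)\ge(1-\theta)\delta_n+\theta(\xi_n-\xi_{n-1})\ge0,\quad n\ge1.
\end{equation}
Also $\kappa_0\ge1/R_0$, by the assumption on $X_0$.

At step $n$ we have a cell of mass $R_n$ on which $X=P_n/R_n$. By a $b$-move, split it into a zero cell of mass $R_n-1/\kappa_n$ and a cell of mass $1/\kappa_n$ on which $X=P_n\kappa_n$. By an $a$-move, split the latter into two parts:
\begin{itemize}
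\item a finished set of mass $\ell_n$, on which $X=x(s)$ with $s$ uniform on $(t_{n+1},t_n)$;
\item a cell of mass $R_{n+1}$, on which $X=P_{n+1}/R_{n+1}$.
\end{itemize}
Both moves preserve the mean of $X$. Since $R_n\to0$ and $P_n\to0$, almost every point leaves the process, and $X$ converges in $L_1$.

On the set finished at step $n$, let $U$ be $X_0$ plus the increments of $X$ under the $b$-moves. Then $U\ge X_0$, and \eqref{Y} holds. By \eqref{gain},
$$
U=P_0\kappa_0+\sum_{j=1}^nP_j\Big(\kappa_j-\frac1{R_j}\Big)
\ge\theta\xi_n+(1-\theta)\Big(\frac{P_0}{2t_0}+\sum_{j\le n}\delta_j\Big).
$$
Now \eqref{U} follows from Lemma \ref{disc} and $\xi_n\ge x(s)-\eta$.

In the special case of the last assertion, $R_n=2t_n$ and $1/\kappa_n=t_n+t_{n+1}$. Just before step $n$ we have $X=P_n/(2t_n)$ and $Y=Y_0+\sum_{j<n}\delta_j$. A $1$-move to $X=0$ therefore gives $Y=Y_0-D_n$.
\end{proof}

\subsection{The case of the values $1$ and $-1$}

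\begin{proposition}\label{pm}
If $1$ and $-1$ are recurrent, there exists $f$ with $\mu(f)=x$ and $\mu(T_\epsilon f)\ge\Phi$ on $(0,1)$.
\end{proposition}

\begin{proof}
Given a zero cell, use a $1$-move to split it into halves on which $X=\pm\frac18$. Consider one half. Changing the sign of the pair if necessary, we may assume that $(X,Y)=(\frac18,Y_0)$ there. Choose $b\in\{-1,1\}$ with $bY_0\ge0$, and apply Proposition \ref{branch} with $a=-b$, $\beta=1$, $\theta=\frac12$ and $\eta=\frac1{16}$. One eighth of the half is finished, and on the finished set
$$
bY=|Y_0|+2U-x(s)-\tfrac18\ge\Phi(s)+\tfrac14-2\eta-\tfrac18=\Phi(s).
$$
This defines a round. Iterating it gives $|f|=x(s)$ and $|T_\epsilon f|\ge\Phi(s)$, with $s$ uniform on $(0,1)$.
\end{proof}

\subsection{The case of the values $1$ and $0$}

\begin{proposition}\label{zo}
If $1$ and $0$ are recurrent, there exists $f$ with $\mu(f)=x$ and $\mu(T_\epsilon f)\ge\Phi$ on $(0,1)$.
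\end{proposition}

Here the direction in which $Y$ grows is dictated by the sign of $X$, so cancellation may occur. We shall compensate for it by the convexity of $d$. Throughout this subsection $\beta=\frac13$, and
$$w(\rho)=\frac{P(\frac23+\rho)}{1+\rho},\quad 0\le\rho\le\tfrac13 .$$

\begin{lem}\label{step}
Let $0\le\rho\le\frac13$ and $w=w(\rho)$. A zero cell of mass $1+\rho$ on which $Y=y$ can be split into:
\begin{enumerate}
\item zero cells $\Omega_n^\pm$, $n\ge0$, of mass $\ell_n/2$, on which $Y=y\pm(w-D_n)$;
\item two finished sets $A^\pm$, each of mass $\frac12(\frac23+\rho)$, with label uniform on $(0,\frac23+\rho)$.
\end{enumerate}
If, moreover,
\begin{equation}\label{slack}
w\ge\Phi(\tfrac13)+\eta,
\end{equation}
then
\begin{equation}\label{half}
\pm Y\ge\pm y+\max\{w,\Phi(s)\}\quad\text{on }A^\pm .
\end{equation}
\end{lem}

\begin{proof}
By a $1$-move, pass to $(X,Y)=(\pm w,y\pm w)$ on two halves. By symmetry it suffices to consider the sign $+$; we double all masses on that half. A $0$-move splits it into two parts:
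\begin{itemize}
\item a finished set of mass $\frac13+\rho$, where $X=x(s)$ with $s$ uniform on $(\frac13,\frac23+\rho)$;
\item a cell of mass $\frac23$, where $X=\frac32P(\frac13)$.
\end{itemize}
The mean is preserved by the definition of $w$, and $Y=y+w$ on both parts. Apply Proposition \ref{branch} to the second part, with $a=\theta=0$ and $b=1$. On the set finished there,
$$Y\ge y+w+\max\{0,\Phi(s)-\Phi(\tfrac13)-\eta\}.$$
Since $\Phi(s)\le\Phi(\frac13)$ on the first part, \eqref{slack} implies \eqref{half}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zo}]
\emph{Case 1: $P(\frac23)<\frac34$.} Put $w=w(0)=P(\frac23)$. Then $w\ge\frac23$, and
$$\Phi(\tfrac13)\le\tfrac34w+\tfrac38(1-w)\le w-\tfrac1{24}.$$
Apply Lemma \ref{step} to $(0,1)$ with $\rho=y=0$ and $\eta=\frac1{24}$. The labels in $(0,\frac23)$ are now used, and $|Y|\ge\Phi(s)$ on the finished sets. The zero cells have total measure $\frac13$.

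On each zero cell with $|Y|<\frac38$, make a $1$-move to $Y=\pm\frac38$, in the proportions that preserve the mean. The unfinished set now consists of cells with $|Y|\ge\frac38$ and $|X|\le\frac34$. The mean of $x$ on $(\frac23,1)$ is $3(1-w)>\frac34$. Hence each of these cells can be finished by a $0$-move to $X=\pm x(s)$, with $s$ uniform on $(\frac23,1)$ and the two signs taken in suitable proportions. There $|Y|\ge\frac38\ge\Phi(s)$. Thus $|Y|\ge\Phi(s)$ almost everywhere, as required.

\smallskip
\emph{Case 2: $P(\frac23)\ge\frac34$.} By the concavity of $P$,
$$\tfrac34\le w(\rho)\le1,\quad 0\le\rho\le\tfrac13 .$$
Recall that $\Phi(\frac13)\le\frac34$. Take $\eta=\frac34-\Phi(\frac13)$ if this number is positive, and $\eta=\frac1{100}$ otherwise. This fixes $t_n$ and $D_n$. We construct a round for zero cells with $|y|\le\frac38$ whose new zero cells satisfy the same bound.

\emph{Choice of $\rho$.} Let $\rho_-(\rho)$ be the total mass of those cells $\Omega_n^\pm$ for which
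$$|y\pm(w(\rho)-D_n)|<\tfrac38 ,$$
and define $\rho_+(\rho)$ in the same way with a non-strict inequality. Then $0\le\rho_-\le\rho_+\le\frac13$. The function $\rho_-$ is lower semicontinuous, and $\rho_+$ is upper semicontinuous. So the sets $\{\rho:\rho_-(\rho)\le\rho\}$ and $\{\rho:\rho_+(\rho)\ge\rho\}$ are closed and cover $[0,\frac13]$. The first contains $\frac13$ and the second contains $0$. By connectedness, there is $\rho$ with
\begin{equation}\label{fix}
\rho_-(\rho)\le\rho\le\rho_+(\rho).
\end{equation}

\emph{Verification of \eqref{slack}.} This is immediate if $\Phi(\frac13)<\frac34$. Otherwise $x=0$ almost everywhere on $(\frac13,1)$, so $w=1/(1+\rho)$. Since $P_n/t_n\ge3$, Lemma \ref{disc} gives
$$
D_n-w\ge\frac32-\Big(\frac1{4t_n}-\frac34\Big)-1>\frac38\quad\text{whenever }t_n>\frac27 .
$$
For every such $n$, at least one of the numbers $|y\pm(w-D_n)|$ exceeds $\frac38$. Therefore
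$$\rho\le\rho_+(\rho)\le\tfrac13-\tfrac12\big(\tfrac13-\tfrac27\big)=\tfrac{13}{42}.$$
Hence $w\ge\frac{42}{55}>\frac34+\frac1{100}$, which is \eqref{slack}.

\emph{The round.} Apply Lemma \ref{step} with this $\rho$. By \eqref{fix}, cutting cells if necessary, we can select zero cells of total mass $\rho$ on which $|Y|\le\frac38$, in such a way that $|Y|\ge\frac38$ on the others. The selected cells are the new zero cells. The others have total mass $\frac13-\rho$. Finish each of them by a $0$-move to $X=\pm x(s)$, with equally likely signs and $s$ uniform on $(\frac23+\rho,1)$. Altogether, mass $1$ out of $1+\rho$ is finished, with label uniform on $(0,1)$.

Iterate these rounds, starting from $y=0$. We check \eqref{crit} for $g=T_\epsilon f$ and $t_*=1$, in three ranges of $\lambda$.

By \eqref{half}, $|Y|\ge w-|y|\ge\frac38$ on all the sets $A^\pm$. The same bound holds on the other finished sets. This settles the range $\lambda\le\frac38$.

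In the first round $y=0$. Thus $|Y|\ge\frac34$ on a set of measure $(\frac23+\rho)/(1+\rho)\ge\frac23$. Since $d(\frac38)\le\frac23$, this settles the range $\frac38<\lambda\le\frac34$.

Finally, let $\lambda>\frac34$. In every round, $d(\lambda\mp y)\le d(\frac38)\le\frac23$. By \eqref{half}, we have $|Y|\ge\lambda$ on the part of $A^\pm$ where $s<d(\lambda\mp y)$. The proportion of the set finished in this round on which $|Y|\ge\lambda$ is therefore at least
$$\tfrac12\big(d(\lambda-y)+d(\lambda+y)\big)\ge d(\lambda),$$
by the convexity of $d$. Summing over all rounds completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $\epsilon$ is not eventually constant, it has two recurrent values. After replacing $\epsilon$ by $-\epsilon$ if necessary, we may apply Proposition \ref{pm} or Proposition \ref{zo}.

For the sharpness, let $x_p(t)=t^{-1/p}$, $p>2$. Then
\begin{equation}\label{power}
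Sx_p=\frac{p^2}{p-1}x_p-p,\qquad\|x_p\|_2\to\infty\quad\text{as }p\downarrow2 .
\end{equation}
Since $T_\epsilon$ is a contraction of $L_2$, the assertion with a constant $c$ implies $c\|Sx_p\|_2\le\|x_p\|_2$. Letting $p\downarrow2$ gives $c\le\frac14$.

If $\epsilon$ is eventually constant, then $T_\epsilon$ is bounded on $L_\infty$, whereas $(S1)(t)=1+\log(1/t)$ is unbounded. \qed

\section{Proof of Theorem \ref{upper}}

\subsection{A family of special functions}
Fix $\lambda>0$. For $0\le q<\lambda$ and $(u,v)\in\mathbb R^2$, write
$$
N=\tfrac12(|u|+|v|),\qquad h=\lambda-q,\qquad k=\min\{(N-q)_+,h\},
$$
and define
$$Z_q(u,v)=\frac1h\max\big\{k(|u|-k),\ h(|u|-h)\big\}.$$

\begin{proposition}\label{positive}
If $|\epsilon_n|\le1$ for all $n$, then $\int_0^1Z_q(x,T_\epsilon x)\,dm\ge0$ for every $x\in L_1$.
\end{proposition}

The proof rests on a convexity property. The auxiliary function $W$ below is, up to sign and scaling, one of the standard functions of the integration method \cite{Os}.

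\begin{lem}\label{convex}
The function $Z_q$ is convex on every line $\tau\mapsto(u+\tau,v+c\tau)$ with $|c|\le1$.
\end{lem}

\begin{proof}
A continuous function of one variable is convex if it has a local supporting line at every point. First consider
$$W=(N-q)_+\big(|u|-(N-q)_+\big).$$
Where $N>q$, it equals $\frac14(u^2-v^2)+q|v|-q^2$, which is convex on the lines in question. Now let $(u,v)$ satisfy $N\le q$, so that $W(u,v)=0$. Any point $(u',v')$ of such a line through $(u,v)$ satisfies
$$|v'|\le|v|+|u|+|u'|\le2q+|u'|.$$
Hence $W(u',v')\ge0$, and zero is a supporting line. Thus $W$ is convex on these lines.

Near a point with $N<\lambda$, we have $Z_q=\max\{W/h,|u|-h\}$, which is convex on them as well. At a point with $N\ge\lambda$, the function $Z_q$ agrees with its convex minorant $|u|-h$, and so it has a supporting line there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
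Let $X_n=\bE_nx$ and $Y_n=T_\epsilon X_n$. Since $|Y_0|\le|X_0|$, we have $k\le N\le|X_0|$ at the point $(X_0,Y_0)$. Therefore $Z_q(X_0,Y_0)\ge0$.

On each atom of $\cF_{n-1}$, the pair $(X_n,Y_n)$ takes two values symmetric about $(X_{n-1},Y_{n-1})$ on a line of slope $\epsilon_n$. By Lemma \ref{convex}, the integrals $\int Z_q(X_n,Y_n)$ do not decrease. The bound $|Z_q(u,v)|\le|u|+\lambda$ gives uniform integrability, so we may let $n\to\infty$.
\end{proof}

\subsection{Pointwise upper estimate}
For fixed $(u,v)$, define a $C^1$ function on $[0,\lambda)$ by
$$
H(q)=\begin{cases}-\dfrac{(N-q)_+^2}{2(\lambda-q)},&N<\lambda,\\[2mm] q-\lambda,&N\ge\lambda.\end{cases}
$$

\begin{lem}\label{major}
If $0\le z\le\lambda-q$, then $Z_q(u,v)\le(|u|-z)_++H(q)+zH'(q)$.
\end{lem}

\begin{proof}
With $k$ fixed, the function $\xi\mapsto h^{-1}\max\{k(\xi-k),h(\xi-h)\}$ is nondecreasing and $1$-Lipschitz. Its value at $z$ is $k(z-k)/h$, because
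$$k(z-k)-h(z-h)=(h-k)(h+k-z)\ge0.$$
Hence $Z_q\le(|u|-z)_++k(z-k)/h$. If $N\ge\lambda$, then $k=h$ and the last term equals $H+zH'$. If $N<\lambda$, then
$$H+zH'=\frac{kz}h-\frac{k^2}{2h}\Big(1+\frac zh\Big)\ge\frac{k(z-k)}h.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $t\in(0,1)$ and $\lambda>(S\mu(x))(t)$. Let $z(s)=\mu(s;x)$, extended by zero for $s\ge1$, and put
$$P(s)=\int_0^sz(\tau)\,d\tau,\qquad q(s)=\int_s^\infty z(\tau)\frac{d\tau}\tau .$$
For $s\ge t$ we have $\lambda-q(s)>P(t)/t\ge z(s)$. So Lemma \ref{major} applies with $q=q(s)$, $z=z(s)$ and $(u,v)=(x,T_\epsilon x)$. We integrate it over $(0,1)$, and then over $s\in(t,\infty)$ against $ts^{-2}\,ds$.

Since $\int_0^1(|x|-z(s))_+\,dm=P(s)-sz(s)$, the first term on the right contributes
$$\int_t^\infty\big(P(s)-sz(s)\big)\frac t{s^2}\,ds=P(t).$$
For the other two terms, we have at each point of $(0,1)$
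$$
\int_t^\infty\big(H(q(s))+z(s)H'(q(s))\big)\frac t{s^2}\,ds
=\Big[-\frac tsH(q(s))\Big]_{s=t}^{\infty}=H(q(t)).
$$
This is nonpositive, and it equals $q(t)-\lambda$ where $N\ge\lambda$. Proposition \ref{positive} now yields
$$0\le P(t)-(\lambda-q(t))\,m\{N\ge\lambda\},\qquad N=\tfrac12(|x|+|T_\epsilon x|).$$
Hence $m\{N\ge\lambda\}\le t$, and so $\mu(t;N)\le\lambda$. This proves the first assertion. If $0\le\epsilon_n\le1$, apply it to the sequence $(2\epsilon_n-1)$ and use $T_\epsilon x=\frac12(x+T_{2\epsilon-1}x)$.

It remains to prove the sharpness. If $\epsilon_k=1$ for some $k\ge1$, then $\mu(T_\epsilon r_k)=1$, while $(S1)(t)\to1$ as $t\to1$. So the constant $1$ cannot be decreased.

If $1$ and $-1$ are recurrent, make a $1$-move from $(0,0)$ to $\pm(1,1)$. Follow it by a $(-1)$-move to $\pm(0,2)$ and $\pm(4,-2)$, in proportions $\frac34$ and $\frac14$. The resulting function $f$ satisfies $|T_\epsilon f|=2$, while $(S\mu(f))(t)\to\|f\|_1=1$ as $t\to1$. So the constant $2$ cannot be decreased.
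\end{proof}

\section{Applications}\label{appl}

\subsection{Norms between symmetric spaces}
For $A\subset\mathbb N$, let $P_A$ be the projection that keeps the Haar coefficients with indices in $A$. Norms of unbounded operators are understood to be infinite.

\begin{corollary}
Let $E\subset L_1$ and $F$ be symmetric quasi-Banach function spaces on $(0,1)$, and let $\epsilon$ be as in Theorem \ref{main}. Then
$$
\tfrac14\|S\|_{E\to F}\le\|T_\epsilon\|_{E\to F}\le2\|S\|_{E\to F},\qquad
\sup_A\|P_A\|_{E\to F}\le\|S\|_{E\to F}.
$$
\end{corollary}

\begin{proof}
The kernel $\min\{1/t,1/s\}$ decreases in $s$, so $|Sx|\le S\mu(x)$ by the Hardy--Littlewood inequality. Theorem \ref{main} then gives the first inequality, and Theorem \ref{upper} gives the other two.
\end{proof}

By \eqref{power}, the first inequality is an equality for $E=F=L_2$. The corollary also shows that the optimal range $\mathcal S_E$ of $S$, described in \cite{AHPSZ}, is the optimal symmetric range on $E$ of every transform in Theorem \ref{main}.

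\subsection{Arbitrary real multipliers}
For a bounded real sequence $\epsilon$, let $c(\epsilon)$ be the supremum of the numbers $c\ge0$ with the following property: every $x\in L_1$ admits $f$ with $\mu(f)=\mu(x)$ and $\mu(T_\epsilon f)\ge cS\mu(x)$ on $(0,\frac12)$.

\begin{theorem}\label{real}
Let $a=\liminf\epsilon_n$, $b=\limsup\epsilon_n$ and $B=\max\{|a|,|b|\}$. Then
$$\tfrac14\min\{b-a,B\}\le c(\epsilon)\le\min\{b-a,\tfrac14B\}.$$
In particular, $c(\epsilon)>0$ if and only if $\epsilon$ diverges, and $c(\epsilon)=B/4$ whenever $a\le0\le b$.
\end{theorem}

\begin{proof}
Let $\delta>0$. Up to an operator bounded from $L_1$ to $L_\infty$, the transform $T_\epsilon$ has $L_2$-norm at most $B+\delta$. Testing on the functions \eqref{power} gives $4c(\epsilon)\le B+\delta$. Up to an operator bounded on $L_\infty$, it is a transform with multipliers in $[0,b-a+\delta]$. Testing on $x=1$, using Theorem \ref{upper} and letting $t\to0$, gives $c(\epsilon)\le b-a+\delta$. This proves the upper bound.

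For the lower bound, we may assume that $a<b=B$, and we normalize $x$ as in Subsection \ref{norm}. Put
$$
\theta=\frac{\max\{-a,0\}}{b-a}\le\frac12,\qquad
\gamma=(1-\theta)(b-a)=\min\{b-a,B\}.
$$
The numbers $a$ and $b$ need not be recurrent. However, for $c\in\{a,b\}$ we can choose the indices in Lemma \ref{movelem} so that $\sum_j|\epsilon_{k_j}-c|$ is arbitrarily small. For a given $\varphi$, this makes $\|T_\epsilon g-cg\|_\infty$ arbitrarily small. Our constructions use only countably many moves. We may therefore define $Y$ by the same rules as before and keep $\|Y-T_\epsilon X\|_\infty\le\gamma/8$ throughout.

On a zero cell with $Y=y$, make a $b$-move to $X=\pm\frac14$. On both halves apply Proposition \ref{branch} with $\beta=1$, the above $\theta$, and $\eta=\gamma/(8(b-a))$. This is a round. Since $\theta(b-a)+a\ge0$, on its two finished halves we have
$$\pm Y=\pm y+(b-a)U+ax(s)\ge\pm y+\gamma\big(\Phi(s)+\tfrac18\big).$$
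Iterating, we obtain $f$ with $\mu(f)=x$ and $\pm T_\epsilon f\ge\pm y+\gamma\Phi(s)$ on these halves.

Extend $d$ by $+\infty$ on $(-\infty,0]$; it remains convex. In each round, the proportion of the finished set on which $|T_\epsilon f|\ge\gamma\lambda$ is at least
$$
\tfrac12\min\{1,d(\lambda-y/\gamma)\}+\tfrac12\min\{1,d(\lambda+y/\gamma)\}
\ge\min\{\tfrac12,d(\lambda)\}.
$$
By \eqref{crit}, $\mu(T_\epsilon f)\ge\gamma\Phi=\frac\gamma4Sx$ on $(0,\frac12)$.
\end{proof}

For general real multipliers, Theorem \ref{real} leaves two points open. We have not determined whether its lower bound extends to all of $(0,1)$. When $ab>0$, it determines $c(\epsilon)$ only within a factor of $4$.

\end{document}
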